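\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc} \usepackage[T1]{fontenc} \usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cc}{\simeq_{\mathrm{cc}}}
\newcommand{\scc}{\simeq_{\mathrm{scc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
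\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\title[Strongly self-absorbing actions and extensions]{A short proof of the extension theorem for strongly self-absorbing \cstar-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma: G\curvearrowright\CD$ be a semi-strongly self-absorbing action of a second-countable, locally compact group. Szab\'o proved that $\gamma$-absorption passes to equivariant extensions of separable \cstar-dynamical systems if and only if $\gamma$ is unitarily regular, and he gave three further equivalent conditions. We give a short proof of this theorem by showing that all five conditions always hold. This also answers his question whether unitary regularity is automatic. The new ingredient is an elementary fact: if two unitaries in a \cstar-algebra satisfy $x^p=y^p$, then $(xy^*)^p$ is homotopic to the unit.
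\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\noindent
One of the deeper permanence properties of a strongly self-absorbing \cstar-algebra $\CD$ is that an extension of separable $\CD$-stable \cstar-algebras is again $\CD$-stable. This is due to Toms--Winter \cite{TomsWinter07}; see also Kirchberg \cite{Kirchberg04}. Their proofs connect the two factor embeddings $\CD\to\CD\otimes\CD$ by a homotopy, and for this they need unitary commutators in $\CD$ to be homotopic to the unit. The same is needed for the asymptotic uniqueness theorem of Dadarlat--Winter \cite{DadarlatWinter09}. The property was later seen to be automatic, as a consequence of Winter's theorem \cite{Winter11} that $\CD$ absorbs the Jiang--Su algebra $\CZ$.

Szab\'o developed the corresponding theory for group actions in \cite{SzaboI, SzaboII, SzaboIII}. Here the analogue of Winter's theorem fails \cite[5.4]{SzaboII}, and so the commutator condition became a hypothesis, called unitary regularity. The main theorem of \cite{SzaboII} states that this hypothesis is equivalent to permanence under equivariant extensions and to three other conditions. Whether it always holds was asked in \cite[5.1]{SzaboII}. It does hold for equivariantly $\CZ$-stable actions \cite[1.19]{SzaboII}, and it has remained an assumption in later work such as \cite{SzaboIII, ForoughGardella25}.

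It turns out to be easier to prove the five conditions outright than to prove that they imply one another. The full list is in Theorem \ref{ext}; in brief, we show the following.

\begin{theoreme}
Every semi-strongly self-absorbing action $\gamma$ of a second-countable, locally compact group is unitarily regular and has strongly asymptotically $G$-inner half-flip. Every equivariant extension of separable, $\gamma$-absorbing \cstar-dynamical systems is $\gamma$-absorbing.
\end{theoreme}

The idea is as follows. If $x^p=y^p$ for unitaries $x$ and $y$, then functional calculus deforms them into unitaries that differ from $\eins$ on disjoint parts of the spectrum of this common power. Hence $x$ and $y$ commute up to homotopy. Now consider copies $u_1,u_2,\dots$ of a unitary in different tensor factors. An approximately inner half-flip lets us permute these copies by inner automorphisms. A transposition then shows that $(u_1u_2^*)^2$ is null-homotopic, and a $3$-cycle shows that $(u_1u_2^*)^3$ is null-homotopic. So $u_1u_2^*$ is null-homotopic. The argument works in any unital \cstar-algebra containing these elements, in particular in the fixed-point algebra of a sequence algebra, so the group action causes no extra work. This is the content of Section 2.

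In Section 3 we deduce the strong uniqueness theorem \cite[2.15]{SzaboII} without its regularity hypothesis. The conjugation trick used there is that of Dadarlat--Winter \cite[2.1]{DadarlatWinter09}. In Section 4 we treat extensions. As in \cite[1.17]{Kirchberg04} and \cite[4.7]{SzaboII}, we pass through the join of $\CD$ with itself, and we separate the ideal from the quotient by a quasicentral approximate unit. The required map on the join is obtained by applying one simple gluing lemma twice. This replaces the order zero liftings, the theory of $G$-$\sigma$-ideals and the analysis of corrected central sequence algebras in \cite{SzaboII}.

No result of \cite{SzaboII} is used in the proof. What we quote is stated in \ref{known} and \ref{Kasparov}, and the proof in \cite{SzaboII} relies on these results as well. Item numbers for \cite{SzaboII, SzaboIII} refer to the arXiv versions.


\section{Preliminaries}

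\begin{nota}
Throughout, $G$ is a second-countable, locally compact group, and $K_1\subset K_2\subset\dots$ are non-empty compact sets whose interiors cover $G$. Actions on \cstar-algebras are point-norm continuous, except for the componentwise action on $A_\infty=\ell^\infty(\IN,A)/c_0(\IN,A)$. We regard $A\subset A_\infty$ as the constant sequences. Tensor products are minimal and carry the diagonal action, and $G$ acts trivially on intervals. We often write $g\cdot a$ instead of $\alpha_g(a)$, and $A^G$ for the fixed-point algebra. For a non-empty compact set $K\subset G$, put
\[
|a|_K=\max_{g\in K}\|g\cdot a-a\|.
\]
For unitaries one has $|uv|_K\leq|u|_K+|v|_K$ and $|u^*|_K=|u|_K$. We write $\CU_0(A)$ for the path component of $\eins$ in the unitary group $\CU(A)$.
\end{nota}

\begin{defi}[see \cite{SzaboI, SzaboII}]
Let $\alpha: G\curvearrowright A$ and $\beta: G\curvearrowright B$ be actions.
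\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We write $\alpha\cc\beta$ if $A$ and $B$ can be identified so that $\alpha_g=\ad(w_g)\circ\beta_g$ for a strictly continuous $\beta$-cocycle $w: G\to\CU(\CM(B))$. We write $\alpha\scc\beta$ if, in addition, $w_g$ can be taken to be a strict limit of coboundaries $x_n\beta_g(x_n^*)$, uniformly on compact sets.
\item Let $A$ be separable, let $A$ and $B$ be unital, and let $\phi_1,\phi_2: A\to B$ be unital, equivariant $*$-homomorphisms. They are \emph{approximately $G$-unitarily equivalent} if there are $v_n\in\CU(B)$ with $\ad(v_n)\circ\phi_1\to\phi_2$ in point-norm and $|v_n|_K\to0$ for all compact $K$. They are \emph{strongly asymptotically $G$-unitarily equivalent} if for all $\eps_0>0$ and compact $K_0\subset G$, there is a path $w: [1,\infty)\to\CU(B)$ with
\[
w(1)=\eins,\qquad \sup_{t\geq1}|w(t)|_{K_0}\leq\eps_0,\qquad \lim_{t\to\infty}\ad(w(t))\circ\phi_1=\phi_2,
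\]
and $|w(t)|_K\to0$ for all compact $K$.
\item An action $\gamma$ on a separable, unital \cstar-algebra $\CD$ has \emph{approximately} (or \emph{strongly asymptotically}) \emph{$G$-inner half-flip} if the two factor embeddings $\CD\to\CD\otimes\CD$ are equivalent in the respective sense. It is \emph{strongly self-absorbing} if the first of them is approximately $G$-unitarily equivalent to an equivariant isomorphism. It is \emph{semi-strongly self-absorbing} if $\gamma\scc\gamma'$ for a strongly self-absorbing action $\gamma'$.
\item For unital $A$, the action $\alpha$ is \emph{unitarily regular} if for all $\eps>0$ and compact $K\subset G$, there is $\delta>0$ with the following property. If $u,v\in\CU(A)$ satisfy $|u|_K,|v|_K\leq\delta$, then $uvu^*v^*$ is joined to $\eins$ by a path of unitaries $z(t)$ with $|z(t)|_K\leq\eps$.
\end{enumerate}
\end{defi}

From now on, we fix a semi-strongly self-absorbing action $\gamma: G\curvearrowright\CD$. Part (ii) below is the equivariant McDuff-type theorem, in the formulation of Barlak--Szab\'o.

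\begin{theorem}[see {\cite[3.7, 4.6, 4.7]{SzaboI}} and {\cite[Section 4]{BarlakSzabo16}}] \label{known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The action $\gamma$ has approximately $G$-inner half-flip, and $\gamma\scc\gamma^{\otimes\infty}$.
\item For an action $\alpha$ on a separable \cstar-algebra $A$, each of the relations $\alpha\scc\alpha\otimes\gamma$ and $\alpha\cc\alpha\otimes\gamma$ is equivalent to the existence of an equivariant $*$-homomorphism $\theta: A\otimes\CD\to A_\infty$ with $\theta(a\otimes\eins)=a$ for all $a\in A$.
\end{enumerate}
\end{theorem}

We call $\alpha$ \emph{$\gamma$-absorbing} if $\alpha\cc\alpha\otimes\gamma$. By (i), this is the case for $\gamma$ and for every action of the form $\beta\otimes\gamma$. Recall also that $\CD$ is nuclear, since it has approximately inner half-flip \cite[Section 1]{TomsWinter07}.

\begin{lemma}[see {\cite[1.4]{Kasparov88}}] \label{Kasparov}
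Let $G$ act on a separable \cstar-algebra $A$, and let $J\subset A$ be an invariant ideal. Then $J$ has an approximate unit of positive contractions $e_n$ such that $\|[e_n,a]\|\to0$ for all $a\in A$ and $|e_n|_K\to0$ for all compact $K\subset G$.
\end{lemma}

\begin{nota}
Let $\ell^\infty_G(A)$ be the \cstar-algebra of bounded sequences $(x_n)_n$ in $A$ for which $g\mapsto(g\cdot x_n)_n$ is continuous in the supremum norm. It contains $c_0(\IN,A)$, and we put
\[
\CS(A)=\ell^\infty_G(A)/c_0(\IN,A)\ \subset\ A_\infty .
\]
The action on $\CS(A)$ is continuous, so $\CS(A)$ lies in the continuous part $A_{\infty,\alpha}$ of $A_\infty$.

We call a sequence of $*$-homomorphisms $\kappa_n: E\to A$ \emph{asymptotically equivariant} if $\|g\cdot\kappa_n(y)-\kappa_n(g\cdot y)\|\to0$ for each $y\in E$, uniformly on compact subsets of $G$. It suffices to check this for $y$ in a set with dense span, and the convergence is then also uniform on compact subsets of $E$.
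\end{nota}

\begin{rem} \label{equicont}
We record three consequences of equicontinuity.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A bounded sequence $(x_n)_n$ lies in $\ell^\infty_G(A)$ if and only if $\limsup_n|x_n|_K$ becomes arbitrarily small for small compact neighbourhoods $K$ of the unit. In particular, an asymptotically equivariant sequence $\kappa_n: E\to A$ induces an equivariant $*$-homomorphism $E\to\CS(A)$.
\item Let $(x_n)_n$ and $(y_n)_n$ represent $x,y\in\CS(A)$, let $K$ be compact and let $\eta>0$. For all large $n$, one has $\|g\cdot x_n-y_n\|\leq\|g\cdot x-y\|+\eta$ for all $g\in K$.
\item By (i) and (ii), a bounded sequence $(x_n)_n$ represents an element of $\CS(A)^G$ if and only if $|x_n|_K\to0$ for all compact $K$.
\end{enumerate}
\end{rem}

The next two lemmas are standard in nature. They describe how we use absorption and how we verify it.

\begin{lemma} \label{retract}
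Let $\alpha: G\curvearrowright A$ be $\gamma$-absorbing and let $k\geq1$. Then there is an asymptotically equivariant sequence of isomorphisms $\kappa_n: A\otimes\CD^{\otimes k}\to A$ with $\kappa_n(a\otimes\eins)\to a$ for all $a\in A$.
\end{lemma}
\begin{proof}
By \ref{known}(i), we may assume that $A=A_0\otimes\CD^{\otimes\infty}$ and $\alpha_g=\ad(w_g)\circ\alpha'_g$, where $\alpha'=\alpha_0\otimes\gamma^{\otimes\infty}$ and $w$ is strictly continuous. Let $\kappa_n$ insert the $k$ new tensor factors after the $n$-th copy of $\CD$. Then $\kappa_n(a\otimes\eins)\to a$ uniformly on compact subsets of $A$, and $\kappa_n$ intertwines $\alpha'\otimes\gamma^{\otimes k}$ with $\alpha'$.

Consider $y=(a\otimes\eins)y'(b\otimes\eins)$ with $a,b\in A$ and $y'\in A\otimes\CD^{\otimes k}$; such elements have dense span. The elements $a_g=w_g\alpha'_g(a)$ and $b_g=\alpha'_g(b)w_g^*$ depend continuously on $g$. With $c_{g,n}=\alpha'_g(\kappa_n(y'))$, we have
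\begin{align*}
\kappa_n\big((\alpha\otimes\gamma^{\otimes k})_g(y)\big)&=\kappa_n(a_g\otimes\eins)\,c_{g,n}\,\kappa_n(b_g\otimes\eins),\\
\alpha_g\big(a\kappa_n(y')b\big)&=a_g\,c_{g,n}\,b_g.
\end{align*}
The difference of the right-hand sides tends to zero uniformly on compact subsets of $G$. Since $\kappa_n(y)-a\kappa_n(y')b\to0$, the claim follows.
\end{proof}

\begin{lemma} \label{diagonal}
Let $\alpha$ be an action on a separable \cstar-algebra $A$. Suppose that there is an asymptotically equivariant sequence of $*$-homomorphisms $\theta_k: A\otimes\CD\to\CS(A)$ with $\theta_k(a\otimes\eins)=a$ for all $a\in A$. Then $\alpha$ is $\gamma$-absorbing.
\end{lemma}
\begin{proof}
Let $Y=\{y_1,y_2,\dots\}$ be a dense $\IQ[i]$-$*$-subalgebra of $A\otimes\CD$ that contains a dense subset of $A\otimes\eins$. For $y\in Y$, represent $\theta_k(y)$ by a sequence $(\theta_{k,n}(y))_n$, taken to be constant if $y\in A\otimes\eins$. For each $k$, choose $n=n(k)$ so large that the following hold for all $y,y'\in\{y_1,\dots,y_k\}$. The map $\theta_{k,n}$ preserves, up to $1/k$, the sum and the product of $y$ and $y'$, the adjoint of $y$, and its multiples by the first $k$ elements of $\IQ[i]$. Moreover $\|\theta_{k,n}(y)\|\leq\|y\|+1/k$ and, by \ref{equicont}(ii),
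\[
\|g\cdot\theta_{k,n}(y)-\theta_{k,n}(y')\|\leq\|g\cdot\theta_k(y)-\theta_k(y')\|+1/k\quad\text{for all } g\in K_k.
\]
Then $y\mapsto[(\theta_{k,n(k)}(y))_k]$ extends to a $*$-homomorphism $\theta: A\otimes\CD\to A_\infty$ with $\theta(a\otimes\eins)=a$. It satisfies $\|g\cdot\theta(y)-\theta(y')\|\leq\|g\cdot y-y'\|$ for all $g\in G$ and $y,y'\in Y$. Letting $y'\to g\cdot y$ shows that $\theta$ is equivariant, so \ref{known}(ii) applies.
\end{proof}


\section{Null-homotopic half-flips}

\noindent
This section contains the new idea. The first lemma is proved by making supports disjoint, as in the classical proof that higher homotopy groups are abelian.

\begin{lemma} \label{roots}
Let $Q$ be a unital \cstar-algebra and $p\geq1$. If $x,y\in\CU(Q)$ satisfy $x^p=y^p$, then $(xy^*)^p\in\CU_0(Q)$.
\end{lemma}
\begin{proof}
Choose closed arcs $I_1,I_2\subset\IT$ of positive length whose images under $z\mapsto z^p$ are disjoint. Choose $k\in\CC(\IT)$ with $k(z^p)=1$ for $z\in I_1$ and $k(z^p)=0$ for $z\in I_2$. For $j=1,2$, let $f_j: \IT\to\IT$ be a continuous map of degree one that equals $1$ outside $I_j$. Put
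\[
a=f_1(x)-\eins,\qquad b=f_2(y)-\eins,\qquad c=k(x^p)=k(y^p).
\]
Then $ac=ca=a$ and $bc=cb=0$, so $ab=ba=0$. Thus $f_1(x)$ and $f_2(y)$ commute. As each $f_j$ is homotopic to $\id_\IT$, these unitaries are homotopic to $x$ and $y$, respectively. Hence the classes of $x$ and $y$ commute in the group $\CU(Q)/\CU_0(Q)$, and there we have $[xy^*]^p=[x^p][y^p]^{-1}=1$.
\end{proof}

\begin{prop} \label{key}
Let $G$ act on a separable, unital \cstar-algebra $E$ with approximately $G$-inner half-flip. Let $u\in\CS(E)^G$ be a unitary, and let $u_1,\dots,u_4$ be its images in $Q=\CS(E^{\otimes4})^G$ under the four factor embeddings. Then $u_1u_2^*\in\CU_0(Q)$.
\end{prop}
\begin{proof}
Let $(x_n)_n$ represent $u$. Choose unitaries $r_n\in E\otimes E$ with
\[
|r_n|_{K_n}\leq1/n\quad\text{and}\quad\|r_n(x_n\otimes\eins)r_n^*-\eins\otimes x_n\|\leq1/n.
\]
For $i\neq j$, place the first and second tensor factor of $r_n$ in positions $i$ and $j$. This yields a unitary $r_{ij}\in Q$ that satisfies $r_{ij}u_ir_{ij}^*=u_j$ and commutes with $u_l$ for $l\neq i,j$. Put
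\[
w_2=r_{31}r_{12}r_{23}\quad\text{and}\quad w_3=r_{41}r_{12}r_{23}r_{34}.
\]
Then $\ad(w_2)$ maps $u_1\mapsto u_2\mapsto u_1$, and $\ad(w_3)$ maps $u_1\mapsto u_2\mapsto u_3\mapsto u_1$. So for $p=2,3$, the unitary $w_p^p$ commutes with $u_1$, and \ref{roots} applies to $x=u_1w_pu_1^*$ and $y=w_p$. In both cases $xy^*=u_1u_2^*$. Therefore $(u_1u_2^*)^2$ and $(u_1u_2^*)^3$ lie in $\CU_0(Q)$, and hence so does $u_1u_2^*$.
\end{proof}

\begin{cor} \label{paths}
There are paths $z_n: [0,1]\to\CU(\CD^{\otimes8})$ with $z_n(0)=\eins$ such that $\max_t|z_n(t)|_K\to0$ for all compact $K\subset G$, and
\[
\ad(z_n(1))(d\otimes\eins^{\otimes7})\to\eins\otimes d\otimes\eins^{\otimes6}\quad\text{for all } d\in\CD.
\]
\end{cor}
\begin{proof}
Let $v_n\in E=\CD\otimes\CD$ be unitaries as in the definition of the approximately $G$-inner half-flip. They represent a unitary $u\in\CS(E)^G$. The half-flip of $E$ is approximately $G$-inner as well: use the product of the copies of $v_n$ in positions $(1,3)$ and $(2,4)$ of $\CD^{\otimes4}$. By \ref{key}, we have $u_1u_2^*=e^{ih_1}\cdots e^{ih_l}$ for self-adjoint elements $h_j\in\CS(\CD^{\otimes8})^G$. Represent $h_j$ by self-adjoint elements $h_{j,n}$, and put $z_n(t)=e^{ith_{1,n}}\cdots e^{ith_{l,n}}$. Then $|z_n(t)|_K\leq\sum_j|h_{j,n}|_K\to0$, and $z_n(1)-v_n\otimes v_n^*\otimes\eins^{\otimes4}\to0$. This gives the claim.
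\end{proof}


\section{Asymptotic uniqueness and unitary regularity}

\begin{nota} \label{defect}
Let $\alpha$ be a $\gamma$-absorbing action on a unital \cstar-algebra $A$, and let $\phi_1,\phi_2: \CD\to A$ be unital, equivariant $*$-homomorphisms. Given a finite (possibly empty) set $F\subset\CD$ of contractions, a compact set $K\subset G$ and a unitary $u\in A\otimes\CD^{\otimes k}$ with $k\geq0$, let $\Delta_{F,K}(u)$ be the largest of the numbers
\[
|u|_K\quad\text{and}\quad\|u(\phi_1(d)\otimes\eins)u^*-\phi_2(d)\otimes\eins\|,\quad d\in F.
\]
We write $u\sim_{F,K,\eps}u'$ if $u$ and $u'$ are joined by a path of unitaries along which $\Delta_{F,K}<\eps$. The function $\Delta_{F,K}$ is $2$-Lipschitz. So the path $t\mapsto u\exp(t\log(u^*u'))$ shows that
\begin{equation} \label{short}
u\sim_{F,K,\eps}u'\quad\text{if}\quad\|u-u'\|<2\ \text{ and }\ \Delta_{F,K}(u)+2\|u-u'\|<\eps.
\end{equation}
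\end{nota}

\begin{lemma} \label{descent}
In the situation of \ref{defect}, let $\kappa_m: A\otimes\CD^{\otimes k}\to A$ be as in \ref{retract}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Delta_{F,K}<\eps$ on a compact set $X\subset\CU(A\otimes\CD^{\otimes k})$, then $\Delta_{F,K}<\eps$ on $\kappa_m(X)$ for all large $m$.
\item If $u,u'\in\CU(A)$ satisfy $u\otimes\eins\sim_{F,K,\eps}u'\otimes\eins$, then $u\sim_{F,K,\eps}u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the $\kappa_m$ are asymptotically equivariant and $\kappa_m(\phi_i(d)\otimes\eins)\to\phi_i(d)$, we have $\Delta_{F,K}(\kappa_m(y))\leq\Delta_{F,K}(y)+o(1)$ uniformly for $y\in X$. This gives (i). For (ii), apply (i) to the range of a connecting path. Then correct the endpoints $\kappa_m(u\otimes\eins)\to u$ and $\kappa_m(u'\otimes\eins)\to u'$ by \eqref{short}.
\end{proof}

\begin{theorem}[cf.~{\cite[2.2]{DadarlatWinter09} and \cite[2.15]{SzaboII}}] \label{asue}
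Let $\alpha$ be a $\gamma$-absorbing action on a unital \cstar-algebra $A$. Then all unital, equivariant $*$-homomorphisms $\phi_1,\phi_2: \CD\to A$ are strongly asymptotically $G$-unitarily equivalent.
\end{theorem}
\begin{proof}
Let $F_1\subset F_2\subset\dots$ be finite sets whose union is dense in the unit ball of $\CD$. With $z_n$ as in \ref{paths}, consider the paths
\[
Z_n(t)=(\phi_2\otimes\id)(z_n(t))^*\,(\phi_1\otimes\id)(z_n(t))\ \in\ A\otimes\CD^{\otimes7}.
\]
They start at $\eins$, and $\max_t|Z_n(t)|_K\to0$ and $\Delta_{F,K}(Z_n(1))\to0$ for all $F$ and $K$. Pass to a subsequence and apply \ref{descent}(i), both to the range of the path with $F=\varnothing$ and to its endpoint. This gives paths $u_n: [0,1]\to\CU(A)$ with
\[
u_n(0)=\eins,\qquad\max_t|u_n(t)|_{K_n}<1/n,\qquad\Delta_{F_n,K_n}(u_n(1))<1/n.
\]
In particular, $\ad(u_n(1))\circ\phi_1\to\phi_2$ in point-norm.

We claim that for every triple $(F,K,\eps)$, one has $u_n(1)\sim_{F,K,\eps}u_{n'}(1)$ for all large $n$ and $n'$. Choose $v\in\CU(\CD\otimes\CD)$ with $|v|_K<\eps/3$ and $\|v(d\otimes\eins)v^*-\eins\otimes d\|<\eps/3$ for $d\in F$. Put $V_i=(\phi_i\otimes\id)(v)$ and
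\[
y_n(t)=V_2^*\,(u_n(t)\otimes\eins)\,V_1\ \in\ A\otimes\CD.
\]
Up to $\eps/3$, the map $\ad(V_i)$ sends $\phi_i(d)\otimes\eins$ to $\eins\otimes d$ for $d\in F$, and $\eins\otimes d$ commutes with $u_n(t)\otimes\eins$. Hence $\Delta_{F,K}(y_n(t))\leq2\eps/3+|u_n(t)|_K$, which is less than $\eps$ for all $t$ once $n$ is large. Moreover,
\[
\|y_n(1)-u_n(1)\otimes\eins\|=\|\ad(u_n(1)\otimes\eins)(V_1)-V_2\|\to0.
\]
Using \eqref{short}, we obtain for large $n$ that
\[
u_n(1)\otimes\eins\ \sim_{F,K,\eps}\ y_n(1)\ \sim_{F,K,\eps}\ y_n(0)=V_2^*V_1.
\]
The right-hand side does not depend on $n$, so the claim follows from \ref{descent}(ii).

Now let $\eps_0>0$ and a compact set $K_0\subset G$ be given. By the claim, there are $n_1<n_2<\dots$ such that $\max_t|u_{n_1}(t)|_{K_0}\leq\eps_0$ and
\[
u_{n_j}(1)\ \sim_{F_j,\,K_0\cup K_j,\,\eps_0/j}\ u_{n_{j+1}}(1)\quad\text{for all } j\geq1.
\]
Let $w$ run through $u_{n_1}$ on $[1,2]$, and through the $j$-th of these connecting paths on $[j+1,j+2]$. Then $w$ has the required properties.
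\end{proof}

\begin{nota}
The join of $\CD$ with itself is the \cstar-algebra
\[
\CD^{(2)}=\{f\in\CC([0,1],\CD\otimes\CD)\mid f(0)\in\CD\otimes\eins,\ f(1)\in\eins\otimes\CD\}.
\]
It carries the fibrewise action, denoted by $\gamma^{(2)}$.
\end{nota}

\begin{cor} \label{homotopy}
Let $\eta>0$ and let $K\subset G$ be compact. There is a unital $*$-homomorphism $\psi=(\psi_t)_{t\in[0,1]}: \CD\to\CD^{(2)}$ with $\psi_0(d)=d\otimes\eins$, $\psi_1(d)=\eins\otimes d$ and
\[
\|g\cdot\psi(d)-\psi(g\cdot d)\|\leq\eta\|d\|\quad\text{for all } d\in\CD,\ g\in K.
\]
\end{cor}
\begin{proof}
Apply \ref{asue} to the factor embeddings $\CD\to\CD\otimes\CD$, with $\eps_0=\eta/2$ and $K_0=K$. For $t<1$, put $\psi_t(d)=\ad\big(w(\tfrac1{1-t})\big)(d\otimes\eins)$. This converges to $\eins\otimes d$ as $t\to1$.
\end{proof}

The commutator path in the next proof is taken from the proof of \cite[4.9]{SzaboII}.

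\begin{cor} \label{regular}
The action $\gamma$ is unitarily regular, and every $\delta<\eps/4$ is admissible in the definition.
\end{cor}
\begin{proof}
Let $u,v\in\CU(\CD)$ satisfy $|u|_K,|v|_K\leq\delta<\eps/4$. Choose $\eta>0$ with $4\delta+2\eta<\eps$, and let $\psi$ be as in \ref{homotopy}. The path
\[
z(t)=(u\otimes\eins)\,\psi_t(v)\,(u^*\otimes\eins)\,\psi_t(v)^*
\]
joins $uvu^*v^*\otimes\eins$ to $\eins$ and satisfies $|z(t)|_K\leq2\delta+2(\delta+\eta)<\eps$. Now apply \ref{descent}(ii) with $A=\CD$ and $F=\varnothing$.
\end{proof}


\section{Extensions}

\noindent
We will construct a map from $A\otimes\CD^{(2)}$ to $\CS(A)$ by adjoining one copy of $\CD$ at a time, by means of the following observation.

\begin{lemma} \label{glue}
Let $I$ be an ideal in a \cstar-algebra $P$. Let $\rho: P\to Q$ and $\sigma: I\otimes\CD\to Q$ be $*$-homomorphisms with $\sigma(x\otimes\eins)=\rho(x)$ for all $x\in I$. Then
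\[
p\otimes\eins+y\ \mapsto\ \rho(p)+\sigma(y)
\]
is a $*$-homomorphism on the \cstar-algebra $P\otimes\eins+I\otimes\CD\subset P\otimes\CD$. It is equivariant if $\rho$ and $\sigma$ are.
\end{lemma}
\begin{proof}
Slicing with a state of $\CD$ shows that $(P\otimes\eins)\cap(I\otimes\CD)=I\otimes\eins$. So the map is well-defined, and it is clearly $*$-linear. For $y=xx'\otimes d$ with $x,x'\in I$, we have
\[
\sigma((p\otimes\eins)y)=\sigma(px\otimes\eins)\sigma(x'\otimes d)=\rho(p)\rho(x)\sigma(x'\otimes d)=\rho(p)\sigma(y).
\]
Such elements $y$ have dense span in $I\otimes\CD$, so the map is multiplicative.
\end{proof}

\begin{prop}[cf.~{\cite[1.17]{Kirchberg04} and \cite[4.7]{SzaboII}}] \label{join}
Let
\[
0\longrightarrow J\longrightarrow A\stackrel{\pi}{\longrightarrow}B\longrightarrow0
\]
be an equivariant extension of separable \cstar-algebras, where the actions on $J$ and $B$ are $\gamma$-absorbing. Then there is an equivariant $*$-homomorphism $\Theta: A\otimes\CD^{(2)}\to\CS(A)$ with $\Theta(a\otimes\eins)=a$ for all $a\in A$.
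\end{prop}
\begin{proof}
We also write $\pi$ for the induced map $\CS(A)\to\CS(B)$. Its kernel is $\CS(J)$, and we first check that it is onto. Let $(b_n)_n\in\ell^\infty_G(B)$, and let $(a_n)_n$ be a bounded lift. For $f\in\CC_c(G)$, the sequence $\big(\int_Gf(g)\,g\cdot a_n\,dg\big)_n$ lies in $\ell^\infty_G(A)$. Its image is uniformly close to $(b_n)_n$ if $f\geq0$ has integral one and is supported near the unit. So the $*$-homomorphism $\pi$ has dense range and is therefore onto.

\emph{Step 1: the quotient.} By \ref{retract} and \ref{equicont}(i), there is an equivariant $*$-homomorphism $\theta: B\otimes\CD\to\CS(B)$ with $\theta(b\otimes\eins)=b$. Choose a separable, invariant \cstar-subalgebra $L\subset\CS(A)$ with $A\subset L$ and $\theta(B\otimes\CD)\subset\pi(L)$. Let $(x_n^{(i)})_n\in\ell^\infty_G(A)$ and $(y_n^{(i)})_n\in\ell^\infty_G(J)$, for $i\in\IN$, represent dense subsets of $L$ and $L\cap\CS(J)$, respectively. By \ref{Kasparov}, there are positive contractions $h_n\in J$ with
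\[
|h_n|_{K_n}+\|[h_n,x^{(i)}_n]\|+\|h_ny^{(i)}_n-y^{(i)}_n\|\leq1/n\quad\text{for all } i\leq n.
\]
They represent an element $h\in\CS(J)^G$ that commutes with $L$ and acts as a unit on $L\cap\CS(J)$. So we get an equivariant $*$-homomorphism
\[
\mu: \CC([0,1],L)\to\CS(A),\qquad f\otimes x\mapsto f(h)x,
\]
which vanishes on $\CC_0([0,1),L\cap\CS(J))$. Its restriction to $\CC_0([0,1),L)$ thus factors through $\CC_0([0,1),\pi(L))$. Composing with $\theta\circ(\pi\otimes\id)$ in each fibre gives an equivariant $*$-homomorphism
\[
\sigma_1: \CC_0([0,1),A)\otimes\CD\to\CS(A),\qquad f\otimes a\otimes d\mapsto f(h)x,
\]
where $x\in L$ is any lift of $\theta(\pi(a)\otimes d)$. For $d=\eins$ we may take $x=a$. Hence \ref{glue} applies to $\mu|_{\CC([0,1],A)}$ and $\sigma_1$. It yields an equivariant $*$-homomorphism $\rho: P\to\CS(A)$ on
\[
P=\{f\in\CC([0,1],A\otimes\CD)\mid f(1)\in A\otimes\eins\},
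\]
which sends the constant function $a\otimes\eins$ to $a$. Since $\pi(h)=0$, the formulas for $\mu$ and $\sigma_1$ give $\pi\circ\rho=\theta\circ(\pi\otimes\id)\circ\ev_0$. So $\rho$ maps the ideal $I=\{f\in P\mid f(0)=0\}$ into $\CS(J)$.

\emph{Step 2: the ideal.} For $f\in I$, represent $\rho(f)$ by $(\rho_n(f))_n\in\ell^\infty_G(J)$. Choose dense sequences $f_i\in I$ and $d_j\in\CD$. By taking maps far enough along the sequence from \ref{retract}, we find $*$-homomorphisms $\kappa_n: J\otimes\CD\to J$ such that
\begin{align}
\|\kappa_n(\rho_n(f_i)\otimes\eins)-\rho_n(f_i)\|&\leq1/n, \label{e1}\\
\|g\cdot\kappa_n(\rho_n(f_i)\otimes d_j)-\kappa_n\big(g\cdot(\rho_n(f_i)\otimes d_j)\big)\|&\leq1/n \label{e2}
\end{align}
for all $i,j\leq n$ and $g\in K_n$. The formula
\[
\sigma_2(f\otimes d)=\big[\big(\kappa_n(\rho_n(f)\otimes d)\big)_n\big]
\]
does not depend on the chosen representatives, and it defines a $*$-homomorphism from the algebraic tensor product to $J_\infty$. As $\CD$ is nuclear, it extends to $I\otimes\CD$. By \eqref{e1}, we have $\sigma_2(f\otimes\eins)=\rho(f)$ for all $f\in I$. By \eqref{e2} and \ref{equicont}(i), the map $\sigma_2$ is equivariant and takes values in $\CS(J)$. Applying \ref{glue} to $\rho$ and $\sigma_2$, we obtain an equivariant $*$-homomorphism $\Theta$ from
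\[
P\otimes\eins+I\otimes\CD\ \subset\ \CC([0,1],A\otimes\CD\otimes\CD)
\]
to $\CS(A)$ with $\Theta(a\otimes\eins)=a$.

It remains to see that this domain contains $A\otimes\CD^{(2)}$. Let $a\in A$ and $f\in\CD^{(2)}$. The function $t\mapsto(1-t)\,a\otimes f(0)$ lies in $P\otimes\eins$, and the function $t\mapsto t\,a\otimes f(1)$ lies in $I\otimes\CD$. Their sum differs from $a\otimes f$ by an element of $\CC_0((0,1),A\otimes\CD)\otimes\CD\subset I\otimes\CD$.
\end{proof}

We can now prove the main result. The five statements below are those of \cite[4.9]{SzaboII}.

\begin{theorem} \label{ext}
Let $\gamma: G\curvearrowright\CD$ be a semi-strongly self-absorbing action of a second-countable, locally compact group on a separable, unital \cstar-algebra. Then all of the following statements are true, and in particular they are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
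\item Every equivariant extension of separable, $\gamma$-absorbing $G$-\cstar-dynamical systems is $\gamma$-absorbing.
\item $\gamma^{(2)}$ is $\gamma$-absorbing.
\item $\gamma$ is unitarily regular, with every $\delta<\eps/4$ admissible.
\item The half-flip of $\gamma$ is strongly asymptotically $G$-inner.
\item $(\CD,\gamma)$ admits a unital, equivariant $*$-homomorphism into the continuous part $\CD^{(2)}_{\infty,\gamma^{(2)}}$ of the sequence algebra of $\CD^{(2)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (iv) is a special case of \ref{asue}, and (iii) is \ref{regular}.

By \ref{homotopy}, there is an asymptotically equivariant sequence of unital $*$-homomorphisms $\psi^{(k)}: \CD\to\CD^{(2)}$. Together with \ref{equicont}(i), this gives (v).

For (i), let $A$ be such an extension, and let $\Theta$ be as in \ref{join}. The maps $\Theta\circ(\id_A\otimes\psi^{(k)})$ satisfy the hypotheses of \ref{diagonal}, so the action on $A$ is $\gamma$-absorbing.

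Finally, (ii) follows by applying (i) to the extension
\[
0\longrightarrow\CC_0((0,1),\CD)\otimes\CD\longrightarrow\CD^{(2)}\longrightarrow\IC^2\otimes\CD\longrightarrow0
\]
given by evaluation at the endpoints.
\end{proof}


\section{Concluding remarks}

\begin{rem}
By \ref{regular}, unitary regularity may be dropped wherever it is imposed on a semi-strongly self-absorbing action. Examples are the absorption theorem up to very strong cocycle conjugacy in \cite[Section 2]{SzaboIII} and the results on equivariant bundles in \cite{ForoughGardella25}.
\end{rem}

\begin{rem} \label{abelian}
The argument also shows that the group $\CU(\CS(\CD)^G)/\CU_0(\CS(\CD)^G)$ is abelian. Let $u,v\in\CS(\CD)^G$ be unitaries. By \ref{key}, the commutator of $u_1$ and $v_1$ is homotopic to that of $u_2$ and $v_1$, which is $\eins$. So it is a product of exponentials of self-adjoint elements $h_1,\dots,h_l\in\CS(\CD^{\otimes4})^G$. Now apply a subsequence of the maps $\kappa_n: \CD\otimes\CD^{\otimes3}\to\CD$ from \ref{retract} componentwise. If it is chosen far enough out, then $u_1$ and $v_1$ are sent to $u$ and $v$, and each $h_j$ is sent into $\CS(\CD)^G$. Hence $uvu^*v^*\in\CU_0(\CS(\CD)^G)$.

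Since $\CS(\CD)=\CD_{\infty,\gamma}$ by \cite[1.11]{SzaboII}, this settles the part of \cite[5.1]{SzaboII} concerning commutators in the fixed-point algebra. That question also asks whether the fixed-point algebra is $K_1$-injective, which we do not address.
\end{rem}

\begin{rem}
For the trivial group, \ref{abelian} shows that unitary commutators in a strongly self-absorbing \cstar-algebra $\CD$ are homotopic to $\eins$. The proof uses only the approximately inner half-flip and the isomorphism $\CD\cong\CD^{\otimes\infty}$. It was pointed out in \cite[5.5]{SzaboII} that the only proof of this fact then known went through $\CZ$-stability.
\end{rem}


\end{document}
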